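# Homogeneous permutations are Ramsey, by one application of Ramsey's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böttcher and Foniok proved that the age of every countable homogeneous permutation is a Ramsey class. We give a short proof whose only external ingredient is the finite Ramsey theorem, applied once. The same colouring argument handles the class of all permutations and the layered classes. We also give a short proof of Cameron's classification of the possible ages, which the original proof quotes.

## 1. Introduction

A *permutation* is a nonempty set with two linear orders $<_1$ and $<_2$. An *embedding* is a map that is strictly increasing in both orders. A permutation $M$ is *homogeneous* if every isomorphism between finite subpermutations extends to an automorphism of $M$. Its *age* is the class of finite permutations that embed in it.

Write $C\to(B)^A_r$ if, for every $r$-colouring $\chi$ of the embeddings $A\to C$, there is an embedding $f\colon B\to C$ such that $\chi(f\circ e)$ is the same for all embeddings $e\colon A\to B$. A class $\mathcal K$ is a *Ramsey class* if for all $A,B\in\mathcal K$ and all $r$ some $C\in\mathcal K$ satisfies $C\to(B)^A_r$.

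**Theorem 1** (Böttcher and Foniok [3]). *The age of every countable homogeneous permutation is a Ramsey class.*

### Previous proofs

Cameron [4] showed that there are six possible ages. Three are immediate: the one-point permutation, the increasing permutations and the decreasing permutations. The others are the class $\mathcal P$ of all finite permutations, the class $\mathcal L$ of layered permutations ("increasing sequences of decreasing sequences"), and the mirror image of $\mathcal L$, obtained by reversing $<_2$.

For $\mathcal P$, Böttcher and Foniok use the partite construction. Sokić [9] proved this case independently by his cross construction, and Bodirsky [2] derived it from a general theorem on superposing Ramsey classes. Solecki and Zhao [10] and Arman and Rödl [1] treat the more general setting of posets with several linear extensions. The most direct proof I know is that of Smythe, Threz and Wiebe [8], who deduce it from the product Ramsey theorem.

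For $\mathcal L$, Böttcher and Foniok iterate the product Ramsey theorem and then apply Ramsey's theorem. This case is equivalent to the Ramsey property of convexly ordered equivalence relations, for which see Kechris, Pestov and Todorčević [5].

The simplest complete proof I can assemble from the literature therefore has four parts:

1. Cameron's classification;
2. the product Ramsey theorem;
3. a deduction for $\mathcal P$;
4. a separate argument for $\mathcal L$.

### What is new

Section 2 replaces parts 2, 3 and 4 by a single colouring and a single application of Ramsey's theorem. It needs no product theorem, induction, iteration or compactness, and the witness $C$ is an explicit square grid. A reader who takes Cameron's classification as given, as [3] does, has the whole of Theorem 1 at the end of that section.

Section 3 proves the classification as well. Its shortcut is that one five-point permutation, $24153$, is forced by amalgamation and contains every possible minimal obstruction.

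Several of the underlying ideas are known. Lexicographically ordered grids appear in [8]. Placing several coordinates one after another in a single chain is a folklore device. The colouring argument is a pre-adjunction in the sense of Mašulović [6], whose encoding of ultrametric spaces by their balls resembles our use of columns. Lemma 3 and the count preceding it follow the idea of Cameron's proof. The contribution here is the common encoding of $\mathcal P$ and $\mathcal L$ by chains, together with the short route through the classification.

### The one tool

Let $[N]=\{1,\dots,N\}$. "Increasing" always means strictly increasing. An increasing map from a $k$-element chain to $[N]$ is the same thing as a $k$-subset of $[N]$, so Ramsey's theorem reads as follows.

**Ramsey's theorem** [7]. *For all $k,n,r$ there is a least $N=R(k,n,r)$ with the following property. Let $X$ and $Y$ be chains of sizes $k$ and $n$, and let the increasing maps $X\to[N]$ be $r$-coloured. Then there is an increasing $g\colon Y\to[N]$ such that the maps $g\circ u$, for $u\colon X\to Y$ increasing, all have the same colour.*

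This is itself the case of Theorem 1 for increasing permutations, so every proof of Theorem 1 must use it or reprove it.

## 2. The Ramsey argument

For points of a permutation, write $p\sim q$ if $p=q$ or the two orders disagree on $\{p,q\}$. A finite permutation is *layered* if $\sim$ is an equivalence relation whose classes, the *layers*, are $<_1$-intervals.

**Proposition 2.** *The classes $\mathcal P$ and $\mathcal L$ are Ramsey classes.*

**Proof.** Let $\mathcal K$ be one of the two classes. The *columns* of $P\in\mathcal K$ are its one-element subsets if $\mathcal K=\mathcal P$, and its layers if $\mathcal K=\mathcal L$. Write $\bar p$ for the column containing $p$. Form the chain
$$
P^*=(\text{the columns of }P\text{ in the order }<_1)\ \text{ followed by }\ (\text{the points of }P\text{ in the order }<_2).
$$
Under an embedding $e\colon A\to B$ in $\mathcal K$, two points share a column if and only if their images do. Hence $e$ induces an increasing map $e^*\colon A^*\to B^*$, given by $\bar p\mapsto\overline{e(p)}$ and $p\mapsto e(p)$.

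Given $A,B\in\mathcal K$ and $r$, let $N=R(|A^*|,|B^*|,r)$ and $C=[N]^2$. Order the points $(x,y)$ of $C$ by comparing the following keys lexicographically.

| | key for $<_1$ | key for $<_2$ |
|---|---|---|
| $\mathcal K=\mathcal P$ | $(x,-y)$ | $(y,x)$ |
| $\mathcal K=\mathcal L$ | $(x,-y)$ | $(x,y)$ |

Then $C\in\mathcal K$: in the second case its layers are the sets $\{x\}\times[N]$.

For $P\in\mathcal K$, every increasing map $h\colon P^*\to[N]$ gives an embedding
$$
\widehat h\colon P\to C,\qquad \widehat h(p)=\big(h(\bar p),\,h(p)\big).
$$
We check the two orders.

- If $p<_1q$, then either $h(\bar p)<h(\bar q)$, or $\bar p=\bar q$ and $h(p)>h(q)$. Either way $\widehat h(p)<_1\widehat h(q)$.
- If $p<_2q$, then $h(p)<h(q)$. When $\mathcal K=\mathcal L$ we also have $h(\bar p)\le h(\bar q)$, because the orders agree between different layers. So $\widehat h(p)<_2\widehat h(q)$ for both classes.

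Now let $\chi$ be an $r$-colouring of the embeddings $A\to C$. Give each increasing $h\colon A^*\to[N]$ the colour $\chi(\widehat h)$, and take $g\colon B^*\to[N]$ from Ramsey's theorem. For every embedding $e\colon A\to B$, the definitions give
$$
\widehat g\circ e=\widehat{g\circ e^*}.
$$
Thus $\chi(\widehat g\circ e)$ is the colour of $g\circ e^*$, which does not depend on $e$. Hence $C\to(B)^A_r$. ∎

In particular, for arbitrary permutations $A$ and $B$ with $a$ and $b$ points, the grid of side $R(2a,2b,r)$ is a witness in $\mathcal P$.

## 3. The possible ages

Let $\mathcal K$ be the age of a homogeneous permutation $M$. We name a finite permutation by listing the $<_2$-ranks of its points in the order $<_1$. We picture $<_1$ as running from left to right and $<_2$ from bottom to top.

Call a finite permutation *tight* if any two of its points are consecutive in at least one of the orders. A tight permutation on $n$ points satisfies $\binom n2\le2(n-1)$, so $n\le4$. For $n=3$, the first and last points must be $<_2$-consecutive. For $n=4$, the pairs in positions $\{3,1\}$, $\{1,4\}$ and $\{4,2\}$ must all be $<_2$-consecutive. So the tight permutations are
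$$
1,\quad 12,\ 21,\quad 132,\ 213,\ 231,\ 312,\quad 2413,\ 3142.
$$

**Lemma 3.** *Let $P$ be a finite permutation.*

*(a) If distinct points $p,q\in P$ are consecutive in neither order, and $P-p$ and $P-q$ belong to $\mathcal K$, then $P\in\mathcal K$.*

*(b) If every tight subpermutation of $P$ belongs to $\mathcal K$, then $P\in\mathcal K$.*

**Proof.** (a) Embed $P-p$ and $P-q$ in $M$. By homogeneity we may take the two embeddings to agree on $P-\{p,q\}$. Their union preserves both orders on every pair except possibly $\{p,q\}$. In each order some third point lies between $p$ and $q$, so by transitivity it preserves both orders on that pair too.

(b) If $P\notin\mathcal K$, take a minimal subpermutation of $P$ outside $\mathcal K$. By (a), it is tight. ∎

**Lemma 4.** *If $12,21\in\mathcal K$, then $\mathcal K$ contains both $132$ and $213$, or both $231$ and $312$.*

**Proof.** Fix $o\in M$. By homogeneity, $o$ can play either role in a copy of $12$ and either role in a copy of $21$. So all four quadrants around $o$ contain points of $M$. Together with $o$, a point from each of two adjacent quadrants forms the following pattern.

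| upper two | right two | lower two | left two |
|---|---|---|---|
| $213$ or $312$ | $213$ or $231$ | $132$ or $231$ | $132$ or $312$ |

If $213\notin\mathcal K$, the first two entries give $231,312\in\mathcal K$. If $132\notin\mathcal K$, the last two do. ∎

**Lemma 5.** *If $132,213,231\in\mathcal K$, then $\mathcal K=\mathcal P$.*

**Proof.** The tight subpermutations of $1342$ and $2314$ are among $1,12,21,132,213,231$. So $1342,2314\in\mathcal K$ by Lemma 3(b).

In $24153$, the entries $1$ and $3$ are separated by $5$ in position and by $2$ in value. Deleting $1$ leaves the pattern $1342$, and deleting $3$ leaves the pattern $2314$. So $24153\in\mathcal K$ by Lemma 3(a).

The first four entries of $24153$ form $2413$, the last four form $3142$, and the entries $4,1,3$ form $312$. Thus every tight permutation belongs to $\mathcal K$, and Lemma 3(b) gives $\mathcal K=\mathcal P$. ∎

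**Proof of Theorem 1.** If $\mathcal K$ omits $12$ or $21$, then by Lemma 3(b) it consists of the one-point permutation, of all increasing permutations, or of all decreasing permutations. The first class is trivially Ramsey. For the other two, the assertion is Ramsey's theorem.

So let $12,21\in\mathcal K$. Reversing an order, or exchanging the two orders, does not change which maps are embeddings. These operations therefore affect neither homogeneity nor the Ramsey property. Reversing $<_2$ swaps the pairs $\{132,213\}$ and $\{231,312\}$, so by Lemma 4 we may assume $132,213\in\mathcal K$.

Suppose $\mathcal K$ contains $231$ or $312$. Exchanging the orders swaps these two patterns and fixes $132$ and $213$, so we may assume $231\in\mathcal K$. Then $\mathcal K=\mathcal P$ by Lemma 5.

Suppose instead that $\mathcal K$ contains neither. Being layered is a condition on triples of points, and it fails exactly for the triples $231$ and $312$. Hence $\mathcal K\subseteq\mathcal L$. The tight layered permutations are $1,12,21,132,213$, all of which lie in $\mathcal K$. So $\mathcal K=\mathcal L$ by Lemma 3(b).

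In both cases $\mathcal K$ is a Ramsey class by Proposition 2. ∎
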